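\documentclass[letterpaper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,palatino,titlesec}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\titleformat*{\section}{\large\bfseries}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\KL}{\mathrm{KL}}

\title{\bf Consistent Bayesian fitting of two quantile curves requires the whole conditional distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The asymmetric Laplace likelihood gives a consistent posterior for one quantile curve even when it misdescribes the errors. A simple data model with the same robustness at several levels has long been sought for noncrossing quantile regression. This paper shows that there is none. Consider any prior with a positive continuous density in its Kullback--Leibler support, and the distributions with bounded log-likelihood ratio to that density whose quantile curves are linear, or splines, at two or more given levels. If the posterior is consistent for those curves throughout this class, then it is consistent for the entire conditional distribution, however that distribution depends on the covariates. Piecewise Normal likelihoods, compact parametric models and models that constrain a further level are therefore all inconsistent. We then construct a noncrossing model that leaves the rest of the distribution free. Its posterior for the curves has a closed form, satisfies an oracle inequality, and adapts to unknown smoothness at the minimax rate up to a logarithmic factor.
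\\

\noindent{\bf Keywords:} Simultaneous quantile regression; Misspecified likelihood; Posterior consistency; Quantile pyramids; Dirichlet process; Free-knot splines.
\end{abstract}

\section{Introduction}

Quantile regression (Koenker and Bassett, 1978) describes a response $Y$ through a few of its conditional quantiles given a covariate $X$. For levels $\tau_1<\dots<\tau_T$ the model is
\begin{equation}\label{eq:model}
P\{Y\le q_t(x)\mid X=x\}=\tau_t,\qquad q_t\in V,\quad t=1,\dots,T,
\end{equation}
where $V$ is a space of linear functions or splines. Much of its appeal is that nothing else is specified. Minimising the check loss estimates each $q_t$ consistently whatever the distribution looks like between the curves, and noncrossing can be added as a constraint (Bondell et al., 2010).

A Bayesian analysis needs a likelihood. When $T=1$ this costs nothing in robustness, since the asymmetric Laplace likelihood of Yu and Moyeed (2001) gives a consistent posterior under misspecification (Sriram et al., 2013). Komunjer (2005) characterised the quasi-likelihoods that are consistent for one quantile, as Gourieroux et al.\ (1984) had done for the mean.

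For several levels, two routes have been followed. One keeps a true likelihood and models the remaining quantiles as well, either by interpolating between the curves (Feng et al., 2015; Rodrigues et al., 2017) or by imposing \eqref{eq:model} at every level (Tokdar and Kadane, 2012; Reich and Smith, 2013; Rodrigues et al., 2016; Yang and Tokdar, 2017). The consistency theorems for these methods assume that the additional structure is correct. The other route replaces the likelihood by a substitute (Dunson and Taylor, 2005; Yang and He, 2012; Sriram et al., 2016; Syring and Martin, 2023), and so gives up a probability model for the data.

Rodrigues et al.\ (2017) put the central difficulty as that of finding a data model which is both robust and noncrossing. Some obstacles are known for particular models. Quantile pyramids of fixed depth aim at least false values rather than at the true quantiles (Hjort and Walker, 2009), and Han et al.\ (2026) exhibit a similar distortion for a heavy tailed working likelihood. Under regularity conditions, a consistent scoring function for several quantiles must be additive over the levels (Fissler and Ziegel, 2016), which restricts likelihoods whose only parameters are the quantiles. None of this excludes a robust model with well chosen nuisance parameters, finite or infinite in number.

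In this paper we show that the obstacle is general. For $T\ge2$, a posterior that is consistent for the curves whenever \eqref{eq:model} holds must be consistent for the whole conditional distribution. The prior is arbitrary apart from a support condition at one density, and only pointwise consistency is assumed. The theorem of Schwartz (1965) thus has a converse here: to learn the finitely many coefficients of two regression quantiles, a Bayesian needs a fully nonparametric model. We also show that such a model need not slow down estimation of the curves. For one covariate we give an explicit noncrossing prior that attains adaptive, nearly minimax rates with no smoothness assumption on the conditional density.

Section \ref{sec:main} states the main theorem, and Section \ref{sec:moves} describes the construction behind it. Section \ref{sec:dir} introduces the noncrossing model and gives its rates. Section \ref{sec:ex} applies the main theorem to existing models, and Section \ref{sec:disc} concludes. Proofs are in the Appendix.

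\section{Consistency for several quantile curves}\label{sec:main}

The data $D_n=(X_i,Y_i)_{i\le n}$ are independent and identically distributed, and $X_i$ has a distribution $G$ with compact support $\X\subset\R^d$. By a density we mean a conditional density $p(y|x)$ on $\R$, and $P$ denotes the joint law $p(y|x)\,dy\,G(dx)$. We write $p(J)$ for the conditional probability of an interval $J$, usually suppressing $x$, and $\KL(p,p')=\iint p\log(p/p')\,dy\,dG$.

Put $\tau_0=0$, $\tau_{T+1}=1$ and $\Delta_j=\tau_{j+1}-\tau_j>0$. The {\it curves} of $p$ are its conditional quantiles $q^p_1<\dots<q^p_T$. With $q^p_0=-\infty$ and $q^p_{T+1}=\infty$, they cut the line into {\it cells} $I_j=(q^p_j,q^p_{j+1}]$ of probability $\Delta_j$, $j=0,\dots,T$. Throughout, $V$ is a linear space of continuous functions on $\X$ that contains the constants and separates points. Affine functions and splines of degree at least one are examples.

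Let $\Pi$ be a prior on densities. We make one assumption about it.
\begin{description}
\item[(S)] There is a density $f$, positive and continuous on $\X\times\R$ and with curves in $V$, such that $\Pi\{p':\KL(f,p')<\epsilon\}>0$ for every $\epsilon>0$.
\end{description}
A typical $f$ is the Normal model on which the prior is centred. The possible true distributions are
\[
\PP=\{p:\ \log(p/f)\text{ is bounded and }q^p_1,\dots,q^p_T\in V\}.
\]
Let $\PP^\infty$ consist of those $p\in\PP$ for which $p/f$ is infinitely differentiable in $y$, with each derivative bounded on $\X\times\R$. Finally let
\[
m_n=\int\prod_{i=1}^np'(Y_i|X_i)\,\Pi(dp'),\qquad
R_n(p)=E_p\log\frac{\prod_{i=1}^np(Y_i|X_i)}{m_n},\qquad R_0=0.
\]
The increment $R_n-R_{n-1}$ is the Kullback--Leibler risk of the posterior predictive density after $n-1$ observations. Hence $R_n(p)=o(n)$ says that the conditional density is estimated consistently, in the Ces\`aro sense (Barron, 1998).

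\begin{theorem}\label{th:main}
Let $T\ge2$ and assume (S). Consider the following statements.
\begin{enumerate}
\item[(a)] The posterior is consistent for the curves at every $p\in\PP^\infty$. That is, for every $\delta>0$,
\[
E_p\int G\{x:\max_t|q^{p'}_t(x)-q^p_t(x)|>\delta\}\,\Pi(dp'|D_n)\to0 .
\]
\item[(b)] $R_n(p)=o(n)$ for every $p\in\PP$.
\item[(c)] The posterior is consistent for the whole distribution at every $p\in\PP$. That is, $E_p\,\Pi\{|P'(A)-P(A)|>\delta\mid D_n\}\to0$ for every $\delta>0$ and every measurable $A\subset\X\times\R$.
\end{enumerate}
Then (a) implies (b), and (b) implies (c). If $V$ is finite dimensional and the curves lie in $V$ almost surely under $\Pi$, the three statements are equivalent, and they imply consistency for the curves in the supremum norm at every $p\in\PP$.
\end{theorem}

The new implication is from (a) to (b); the others follow Schwartz's argument. Statement (a) may concern only the four coefficients of two straight lines. Statements (b) and (c) concern distributions whose shape, apart from those two lines, is an arbitrary measurable function of $x$ within bounded multiples of $f$. The theorem is false for $T=1$, where the asymmetric Laplace model satisfies (a) but not (c).

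\section{Moving quantile curves}\label{sec:moves}

Put $R(p)=\limsup_n R_n(p)/n$ and $\Omega=\{p\in\PP:R(p)=0\}$. This is the set of densities that the prior can learn, and (S) gives $f\in\Omega$. The aim is to show that (a) forces $\Omega=\PP$. We first record a closure property. A sequence converges {\it boundedly} if it is uniformly bounded and converges almost everywhere.

\begin{lemma}\label{lem:closed}
If $p,\tilde p\in\PP$, $p\le A\tilde p$ and $0<\delta\le1/(2A)$, then
\[
R(p)\le2\KL(p,\tilde p)+2R(\tilde p)/\delta+8A\delta .
\]
In particular, $p\in\PP$ belongs to $\Omega$ if there are $p_k\in\PP$ with $R(p_k)\to0$ and $\log(p/p_k)\to0$ boundedly.
\end{lemma}

Let $p\in\PP$ have curves $q$, and take $v\in V$ with $q_t<v<q_{t+1}$. We move $q_t$ to $v$ along $q(s)=q_t+s(v-q_t)$, $0\le s\le1$, leaving the other curves in place. Put
\[
\gamma=\Delta_t/\Delta_{t-1},\qquad u(y)=p((y,q_{t+1}])/\Delta_t,\qquad u_s=u(q(s)),
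\]
and let $p_s=p\,k_s$, where
\begin{equation}\label{eq:move}
k_s(y)=\begin{cases}
u_s^{\gamma}, & q_{t-1}<y\le q_t,\\
u_s^{\gamma}\,u(y)^{-1-\gamma}, & q_t<y\le q(s),\\
u_s^{-1}, & q(s)<y\le q_{t+1},\\
1, & \text{otherwise.}
\end{cases}
\end{equation}
The cell below $q(s)$ has mass $\Delta_{t-1}u_s^\gamma+\Delta_tu_s^\gamma(u_s^{-\gamma}-1)/\gamma=\Delta_{t-1}$, and the cell above has mass $\Delta_t$. So $p_s\in\PP$, and its $t$th curve is $q(s)$. The score $S_s=\partial_s\log p_s$ equals $\gamma\dot u_s/u_s$ on the lower cell, $-\dot u_s/u_s$ on the upper cell, and zero elsewhere. It is bounded and {\it constant on each cell}.

We say that $p_1$ is obtained from $p$ by {\it raising} $q_t$ to $v$. {\it Lowering} is defined by reflection in $y$, and both operations are called {\it moves}. They undo each other. Indeed, after raising, the fraction of the lower cell's mass lying below $y\in(q_t,v]$ is $(u_1/u(y))^\gamma$, and inserting this in the reflected formula gives the multiplier $1/k_1$.

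\begin{lemma}\label{lem:inv}
If (a) holds, every move takes $\Omega$ into $\Omega$.
\end{lemma}

The reason is that the derivative of $R_n(p_s)$ compares the predictive density with $p_s$ in the direction $S_s$. To first order this comparison involves only the cell probabilities, which a consistent posterior gets right.

With one curve the moves lead nowhere new: they turn an asymmetric Laplace density into its translates. With two curves they do not commute, and a closed loop of moves changes the density.

\begin{lemma}\label{lem:loop}
Let $1\le t\le T-1$, and let $v,w\in V$ satisfy $q_t<v<w<q_{t+1}$. Denote by $a,c,b$ the $p$-probabilities of $(q_t,v]$, $(v,w]$, $(w,q_{t+1}]$. Raise $q_t$ to $v$, lower $q_{t+1}$ to $w$, return $q_t$ to its place, and then return $q_{t+1}$. The resulting density $L_{v,w}p$ equals $p$ multiplied by
\[
\frac{c}{b+c},\qquad 1,\qquad\frac{a+b+c}{b+c}
\]
on the three intervals respectively, and equals $p$ outside cell $t$.
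\end{lemma}

As in the Chow--Rashevskii theorem of control theory (see Montgomery, 2002), such loops generate all the missing directions.

\begin{lemma}\label{lem:shape}
Assume (a), and let $1\le t\le T-1$. If $p\in\Omega$, and $\tilde p\in\PP$ agrees with $p$ outside cell $t$, then $\tilde p\in\Omega$.
\end{lemma}

Theorem \ref{th:main} follows by moving the outer curves far apart, reshaping the cells between them, and moving them back.

\section{A robust model for noncrossing splines}\label{sec:dir}

Theorem \ref{th:main} suggests leaving the distribution inside the cells completely free. We do this for one covariate, $\X=[0,1]$. The true distribution is assumed to satisfy the following condition, for an integer $M\ge2$ and a constant $A$.
\begin{description}
\item[(B)] The density of $X$ lies in $[1/A,A]$, the curves $q^p_t$ take values in $[-M+1,M-1]$, and $1/A\le p(y|x)\le A$ for $|y|\le M$.
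\end{description}
No moments are required, and $p(y|x)$ need not be continuous in either variable.

\subsection{Model formulation}

Let $B=\lceil\sqrt n\,\rceil$. Divide $[0,1]$ into $B$ equal bins, and divide $\R$ by the grid $B^{-1}\mathbb Z$. Let $\mathcal Q$ be the finite set of arrays $q=(q_{bt})$ of grid points in $[-M,M]$ with $q_{b1}<\dots<q_{bT}$ for each bin $b$. We identify an array with $T$ noncrossing step functions, and write $I_{bj}$ for its cells.

First draw $q$ from a prior $\pi$ on $\mathcal Q$. Then, independently for each $b$ and $j$, draw a Dirichlet process whose base measure is the standard Normal distribution $\Phi$ restricted to $I_{bj}$. Spread the mass that it gives to each grid interval uniformly over that interval, and give the result weight $\Delta_j$. This defines a density for all $x$ in bin $b$, and its curves are exactly $q$.

\subsection{Model fitting}

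Let $N_{bj}$ count the observations of bin $b$ in $I_{bj}$, and put $a_{bj}=\Phi(I_{bj})$. In the Dirichlet--multinomial formula, the factors belonging to individual grid intervals do not depend on $q$. The exact marginal posterior is therefore
\begin{equation}\label{eq:post}
\pi(q|D_n)\ \propto\ \pi(q)\prod_{b=1}^B\prod_{j=0}^T\Delta_j^{N_{bj}}\,\frac{\Gamma(a_{bj})}{\Gamma(a_{bj}+N_{bj})}.
\end{equation}
For a single bin this is the conditioned Dirichlet construction of Doss (1985), and it is close to the substitution likelihood of Jeffreys (1961); see Lavine (1995). Bornn et al.\ (2016) use a related construction to link subpopulations through a quantile. What is new here is the rate obtained when $\sqrt n$ bins are linked through $T$ curves. Write $\|q\|^2=\sum_t\int_0^1q_t(x)^2dx$.

\begin{theorem}\label{th:oracle}
There is $\eta\in(0,1)$, depending only on the levels, and there are $C$ and $n_0$, depending also on $A$ and $M$, such that for all $n\ge n_0$, all $\pi$ and all distributions satisfying (B),
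\begin{multline*}
E_p\sum_q\|q-q^p\|^2\,\pi(q|D_n)\\
\le C\min_{q\in\mathcal Q}\Big\{\|q-q^p\|^2+\frac1n\log\frac1{\pi(q)}\Big\}
+\frac Cn\Big\{\log\sum_q\pi(q)^\eta+(\log n)^2\Big\}.
\end{multline*}
\end{theorem}

The sum of powers of $\pi$ plays the same role as in Barron and Cover (1991) and Zhang (2006).

\subsection{Penalising the knots}

Fix a degree $r\ge1$, for instance $r=3$. Let $K(q)$ be the least number of consecutive blocks of bins such that, on each block, each curve of $q$ is obtained by evaluating a polynomial of degree at most $r$ at the bin midpoints and rounding down to the grid. Thus $K(q)$ counts the pieces of a free-knot spline, with repeated knots allowed.

\begin{corollary}\label{cor:rate}
Let $\pi(q)\propto n^{-\lambda K(q)}$ with $\lambda\ge\{2T(r+1)+2\}/\eta$. Then
\[
E_p\sum_q\|q-q^p\|^2\,\pi(q|D_n)=O\big\{(\log n/n)^{2s/(2s+1)}\big\},
\]
uniformly over distributions satisfying (B) whose curves lie in either of the following classes:
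\begin{enumerate}
\item[(i)] a H\"older ball of order $s\in[1/2,r+1]$;
\item[(ii)] the functions whose derivative of order $s-1$ has supremum and total variation below a fixed bound, for an integer $s\in[2,r+1]$.
\end{enumerate}
\end{corollary}

The prior does not depend on $s$. The rate $n^{-2s/(2s+1)}$ cannot be improved even with Normal errors (Stone, 1982). Class (ii) contains curves whose smoothness changes abruptly with $x$, and for $s=2$ it corresponds to the penalty of Koenker et al.\ (1994).

\section{Examples}\label{sec:ex}

Statement (c) of Theorem \ref{th:main} is easy to refute for a given model, without calculating its posterior.

\begin{corollary}\label{cor:ex}
Let $T\ge2$, let $\X$ be infinite and $V$ finite dimensional, and let $\Pi$ satisfy (S) and have its curves in $V$. In each of the following cases the posterior is inconsistent for the curves at some $p\in\PP^\infty$.
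\begin{enumerate}
\item[(i)] For some further level $\tau\notin\{\tau_1,\dots,\tau_T\}$, the $\tau$th conditional quantile also lies in $V$ almost surely.
\item[(ii)] $\Pi$ is carried by a totally bounded subset of $L^1(G\times dy)$.
\item[(iii)] $\X=[0,1]$, and on each cell $p'(\cdot|x)$ is almost surely proportional to a Normal density whose mean $\mu(x)$ is a spline of fixed degree with a fixed number of knots.
\end{enumerate}
\end{corollary}

Case (i) covers, subject to (S), every model in which all quantiles are linear. It does not contradict the consistency theorems for those models. It shows that their assumption about the other levels cannot be dropped, even if only two levels are of interest. Case (ii) covers continuous parametric models with a compact parameter space, of any dimension. Case (iii) is the likelihood of Rodrigues et al.\ (2017), for which (S) holds with a homoscedastic Normal $f$. In all three cases the curves are correctly specified at the offending distribution, and ordinary quantile regression is consistent there.

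\section{Discussion}\label{sec:disc}

The robustness of the asymmetric Laplace likelihood is special to a single level. With two or more, one must either make assumptions beyond the curves, use a substitute likelihood, or model the whole conditional distribution. Theorem \ref{th:oracle} shows that, for one covariate, the last option costs at most a logarithmic factor in the rate.

Some limitations remain. Theorem \ref{th:main} concerns a fixed prior satisfying (S), and it does not measure the size of the inconsistency. The prior of Section \ref{sec:dir} depends on $n$, and its bins would become too wide for smooth surfaces in several covariates. We have not studied the coverage of its credible sets or its numerical performance. An explicit prior on densities that attains the same robustness and rates in every dimension would be of interest.

\section{Appendix}

\subsection*{Preliminaries}

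Restricting the prior to a Kullback--Leibler neighbourhood of $f$ and applying Jensen's inequality gives
\[
R_n(f)\le n\epsilon-\log\Pi\{\KL(f,p')<\epsilon\}.
\]
So $R_n(f)$ is finite and $f\in\Omega$. The negative part of a log-likelihood ratio is always integrable under the numerator, so $\log\{\prod_if(Y_i|X_i)/m_n\}$ is integrable under $f$, and hence under every $p\in\PP$. All the expectations below are therefore finite.

For $0<\rho\le1$ let $H_N(\rho,p)=E\,R_\nu(p)$, where $\nu\sim\mathrm{Binomial}(N,\rho)$. Since $R_n$ is nondecreasing in $n$, taking $N=\lceil2n/\rho\rceil$ shows that
\begin{equation}\label{eq:bin}
R(p)\le\frac2\rho\limsup_N\frac{H_N(\rho,p)}N .
\end{equation}
Differentiating the binomial weights gives
\begin{equation}\label{eq:der}
\rho\,\partial_\rho H_N(\rho,p)=E\,\nu\{R_\nu(p)-R_{\nu-1}(p)\}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:closed}]
Write $\tilde p=\delta p+(1-\delta)g$. Then $g$ is a density, and bounding the divergence by the $\chi^2$ distance gives $\KL(g,\tilde p)\le4A\delta^2$. Generate $N$ observations from $\tilde p$ by first choosing the set $J$ of indices to be drawn from $p$, each with probability $\delta$, and drawing the others from $g$. Given $J$, discarding the observations outside $J$ can only decrease the divergence from the prior marginal. Hence
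\[
R_{|J|}(p)\le|J|\,\KL(p,\tilde p)+(N-|J|)\,\KL(g,\tilde p)
+E\Big\{\log\frac{\prod_i\tilde p(Y_i|X_i)}{m_N}\ \Big|\ J\Big\}.
\]
Averaging over $J$ gives $H_N(\delta,p)\le N\delta\,\KL(p,\tilde p)+4AN\delta^2+R_N(\tilde p)$, and \eqref{eq:bin} gives the inequality. For the last assertion take $\tilde p=p_k$, let $k\to\infty$, and then let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:inv}]
We treat raising; lowering is symmetric. Let $p\in\Omega$, and let $p_s$ be the path \eqref{eq:move}, with cells $I_j(s)$ and score $S_s$. Constants $C$ may depend on the path but not on $h$, $s$ or $n$.

{\it Smoothing the path.} Statement (a) applies only to $\PP^\infty$, so we smooth first. Let $r_s=p_s/f$, and let $r_s^h$ be its convolution in $y$ with a standard mollifier supported in $[-h,h]$. For each $j$ choose a bounded function $b_j(x,y)\ge0$ with bounded derivatives of all orders in $y$, supported in $I_j(s)$ for all $s$, and with $\int fb_j\,dy=1$. Set
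\[
p_s^h=f\Big(r_s^h+\sum_jc^h_jb_j\Big),\qquad
c^h_j(s,x)=\Delta_j-\int_{I_j(s)}fr_s^h\,dy=\int_{I_j(s)}f(r_s-r_s^h)\,dy .
\]
The functions $f(\cdot|x)1_{I_j(s,x)}$ form a compact subset of $L^1(\R)$, by Scheff\'e's lemma. Transferring the convolution onto them shows that $c_j^h\to0$ uniformly as $h\to0$. So for small $h$ we have $p_s^h\in\PP^\infty$, with the same curves as $p_s$, and $\log(p_s^h/p_s)\to0$ boundedly for each $s$.

The derivatives $\partial_sc^h_j$ are uniformly bounded. For almost every $(s,x)$, the point $q(s)$ is a Lebesgue point of $p(\cdot|x)$, and $k_s$ is continuous there with value $1/u_s$. For the cell below $q(s)$ we thus have
\[
\partial_sc^h_{t-1}\to-\int_{I_{t-1}(s)}\partial_sp_s\,dy-\dot q(s)\,p(q(s))/u_s
=-\{\Delta_t\dot u_s+\dot q(s)\,p(q(s))\}/u_s=0 .
\]
The same calculation applies to the cell above, and for the other cells both terms vanish in the limit. Hence $S_s^h=\partial_s\log p_s^h$ converges boundedly to $S_s$. In particular $\omega_h(s)=\iint f|S_s^h-S_s|\,dy\,dG$ satisfies $\int_0^1\omega_h(s)\,ds\to0$.

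{\it A differential inequality.} In this step write $p$ for $p_s^h$, and drop the index $s$. Let $\hat p=m_n/m_{n-1}$ be the predictive density given $D_{n-1}$, with distribution function $\hat F$, and put
\[
k=p\log(p/\hat p)-p+\hat p\ge0,\qquad\text{so that}\qquad E_p\iint k\,dy\,dG=R_n-R_{n-1}.
\]
The inequality $z\ge2\log z$, with $z=\hat p/p$, gives $\hat p\le2p+2k$. Hence also $|p-\hat p|\le p+2k$.

The function $s\mapsto R_n(p^h_s)$ is Lipschitz. Scores have mean zero, so differentiating under the integral and using exchangeability gives, for almost every $s$,
\begin{align*}
\partial_sR_n&=n\,E_p\Big[S^h(X_n,Y_n)\log\frac{\prod_ip(Y_i|X_i)}{m_n}\Big]
=n\,E_p\iint S^h\,p\log\frac p{\hat p}\,dy\,dG\\
&=n\,E_p\iint\big\{S^hk+(S^h-S)(p-\hat p)+S(p-\hat p)\big\}\,dy\,dG .
\end{align*}
The first two terms contribute at most $Cn\{R_n-R_{n-1}+\omega_h(s)\}$. Since $S$ is constant on the cells of $p$, the inner integral of the third is at most $C\sum_t|\hat F(q^p_t|x)-\tau_t|$.

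Let $e(x)$ be the posterior probability, given $D_{n-1}$, that some curve differs from that of $p$ by more than $h$ at $x$. Then $\hat F(q^p_t+h|x)\ge\tau_t-e(x)$ and $\hat F(q^p_t-h|x)\le\tau_t+e(x)$. Therefore
\[
|\hat F(q^p_t|x)-\tau_t|\le e(x)+\hat p((q^p_t-h,q^p_t+h])\le e(x)+Ch+2\int k\,dy .
\]
Writing $e_n(s)=E_p\int e\,dG$, we conclude that
\begin{equation}\label{eq:diffineq}
\partial_sR_n(p^h_s)\le Cn\{R_n(p^h_s)-R_{n-1}(p^h_s)\}+Cn\{h+\omega_h(s)+e_n(s)\}.
\end{equation}
By (a), for fixed $h$ we have $e_n(s)\to0$ for every $s$, and $0\le e_n\le1$.

{\it Integration.} We absorb the first term of \eqref{eq:diffineq} by thinning the sample along the path. With the constant $C$ of \eqref{eq:diffineq} and $\nu\sim\mathrm{Binomial}(N,e^{-Cs})$, identity \eqref{eq:der} gives
\[
\frac d{ds}H_N(e^{-Cs},p_s^h)\le CN\{h+\omega_h(s)+E\,e_\nu(s)\},
\]
where $e_0=0$. Integrate over $s$, divide by $N$, and let $N\to\infty$. Dominated convergence and \eqref{eq:bin} yield
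\[
R(p_1^h)\le2e^C\Big\{R(p_0^h)+Ch+C\int_0^1\omega_h(s)\,ds\Big\}.
\]
Since $R(p_0)=0$, Lemma \ref{lem:closed} gives $R(p_0^h)\le2\KL(p_0^h,p_0)\to0$. Thus $R(p_1^h)\to0$ as $h\to0$, and Lemma \ref{lem:closed} gives $p_1\in\Omega$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:loop}]
Let $p'$ be the density described in the statement. Its masses on the three intervals are $a'=ac/(b+c)$, $c$, and $b(a+b+c)/(b+c)$, which sum to $a+b+c=\Delta_t$. Moves are invertible, so it suffices to show that raising $q_t$ and then lowering $q_{t+1}$ in $p$ gives the same density as lowering $q_{t+1}$ and then raising $q_t$ in $p'$.

By \eqref{eq:move}, the result below $v$ is determined by the original density below $q_t$, which is common to $p$ and $p'$, and by the function $u$ on $(q_t,v]$ at the time of raising. In the two cases this function is
\[
\frac{p((y,v])+c+b}{a+b+c}\qquad\text{and}\qquad\frac{p((y,v])\,c/(b+c)+c}{a'+c},
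\]
and these are equal. Likewise, the result above $w$ is determined by the density above $q_{t+1}$ and by the reflected function on $(w,q_{t+1}]$ at the time of lowering. In the two cases that function is
\[
\frac{c+p((w,y])}{b+c}\qquad\text{and}\qquad\frac{a'+c+p((w,y])\,(a+b+c)/(b+c)}{a+b+c},
\]
which are also equal. On $(v,w]$ both results are proportional to $p$ and have mass $\Delta_t$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:shape}]
All densities in this proof have the curves $q$ of $p$. By Lemma \ref{lem:inv}, both $L_{v,w}$ and its inverse preserve $\Omega$. Solving the formulas of Lemma \ref{lem:loop} shows that $L_{v,w}^{-1}$ is the reflection of $L_{v,w}$: it multiplies the three intervals by $\Delta_t/(a+c)$, $1$ and $c/(a+c)$.

Consider the curves $v=(1-\theta)q_t+\theta q_{t+1}\in V$, $0<\theta<1$. Call $v$ {\it regular} for $p$ if $p((v,v+h])/h$ and $p((v-h,v])/h$ have limits as $h\downarrow0$, for $G$-almost every $x$. Such limits are positive and finite. By the theorems of Lebesgue and Fubini, almost every $\theta$ gives a regular curve.

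For $g\in C(\X)$, let $O_{v,g}$ multiply a density by $e^{g(x)}$ on $(q_t,v]$ and then renormalise cell $t$. This multiplies the odds $a/(\Delta_t-a)$ by $e^g$, where $a$ is the mass of $(q_t,v]$, and it preserves regularity of all the curves considered. Fix $v$, and let $\mathcal A$ be the set of $g$ such that $O_{v,g}p$ and $O_{v,-g}p$ lie in $\Omega$ whenever $p\in\Omega$ and $v$ is regular for $p$. It is an additive group, closed under uniform limits by Lemma \ref{lem:closed}.

Take $w\in V$ with $w>1$, and for small $h$ consider
\[
p_h=L_{v,v+h}^{-1}L_{v,v+hw}\,p\in\Omega .
\]
The first loop changes the mass of $(q_t,v]$ to $a'=p((v,v+hw])\,a/(\Delta_t-a)$ and leaves $(v,v+hw]$ untouched. The second changes it to $a''$, where
\[
\frac{a''}{\Delta_t-a''}=\frac{a'}{p((v,v+h])}=\frac a{\Delta_t-a}\cdot\frac{p((v,v+hw])}{p((v,v+h])}.
\]
The last ratio is at least one, is bounded, and tends to $w(x)$. On the four successive intervals cut out of the cell by $v$, $v+h$ and $v+hw$, the ratio $p_h/p$ equals
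\[
\frac{a''}a,\qquad1,\qquad\frac{\Delta_t-a''}{\Delta_t},\qquad\frac{\Delta_t-a''}{\Delta_t-a}.
\]
Hence $\log(p_h/O_{v,\log w}\,p)\to0$ boundedly, and $O_{v,\log w}\,p\in\Omega$. The reflected construction gives $O_{v,-\log w}\,p\in\Omega$. So $\log w\in\mathcal A$. Dividing by constants, this holds for every positive $w\in V$.

Now let $z\in V$ and $k\ge1$. As $\epsilon\to0$, uniformly on $\X$,
\[
\sum_{i=0}^k(-1)^{k-i}\binom ki\log(1+i\epsilon z)=(-1)^{k-1}(k-1)!\,\epsilon^kz^k+O(\epsilon^{k+1}).
\]
The left side belongs to $\mathcal A$. Multiplying by suitable integers of order $\epsilon^{-k}$ shows that every real multiple of $z^k$ belongs to $\mathcal A$. By polarisation these powers span the algebra generated by $V$. The Stone--Weierstrass theorem gives $\mathcal A=C(\X)$.

Composing the operations $O_{v_i,g_i}$ over regular curves $v_i$, we may therefore multiply $p$ on cell $t$ by $\exp\{g_0(x)+\sum_ig_i(x)1(y\le v_i(x))\}$ and renormalise, without leaving $\Omega$. Such exponents approximate every continuous function on the closed cell uniformly. Hence some sequence of them converges boundedly to $\log(\tilde p/p)$. The normalising factors then tend to one boundedly, and Lemma \ref{lem:closed} gives $\tilde p\in\Omega$.
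\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
{\it (a) implies (b).} Let $p\in\PP$, and take $\ell$ so large that all curves of $f$ and $p$ lie in $(-\ell+1,\ell-1)$. Obtain $p^\ell$ from $p$ by lowering $q_1$ to $-\ell$ and then raising $q_T$ to $\ell$. Apply the same two moves to $f$. Next raise its curves $q_{T-1},\dots,q_2$, in that order, to constants in $(\ell-1,\ell)$, and lower them in the opposite order to the corresponding curves of $p$. The resulting density $f^\ell$ has the same curves as $p^\ell$, and it lies in $\Omega$ by Lemma \ref{lem:inv}. On each of the two outer cells it is proportional to $f$, for each $x$.

Applying Lemma \ref{lem:shape} to the cells $1,\dots,T-1$ in turn shows that $\Omega$ contains the density equal to $p^\ell$ on $(-\ell,\ell]$ and to $f^\ell$ elsewhere. Apply to it the two moves that take $p^\ell$ back to $p$. Their multipliers depend only on the density in the cell being entered, so they are the same as for $p^\ell$. We obtain $\tilde p^\ell\in\Omega$ which equals $p$ on $(-\ell,\ell]$, and which on each tail is $f$ rescaled to have the same mass as $p$. Thus $|\log(p/\tilde p^\ell)|\le2\sup|\log(p/f)|$, and $\log(p/\tilde p^\ell)\to0$ pointwise as $\ell\to\infty$. Lemma \ref{lem:closed} gives $p\in\Omega$.

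{\it (b) implies (c).} The positive part of $\log\{\prod_ip(Y_i|X_i)/m_n\}$ has mean at most $R_n(p)+1$. So for each $\epsilon>0$ we have $m_n\ge e^{-n\epsilon}\prod_ip(Y_i|X_i)$ with probability tending to one. The empirical frequency of $A$ is within $\delta/2$ of $P(A)$ with probability tending to one. By Hoeffding's inequality, that event has probability at most $e^{-n\delta^2/2}$ under any $P'$ with $|P'(A)-P(A)|>\delta$. On the intersection of the two events, the posterior mass of such $P'$ therefore has expectation at most $e^{n\epsilon-n\delta^2/2}$. Take $\epsilon<\delta^2/2$.

{\it (c) implies (a).} We prove slightly more. Suppose $V$ is finite dimensional, the $\tau$th quantile curve $q'$ of $p'$ lies in $V$ almost surely, and the $\tau$th quantile curve $Q$ of $p\in\PP$ is continuous. The unit sphere of $V+\R Q$ in the supremum norm is equicontinuous. So there are finitely many nonempty open sets $U\subset\X$ such that, whenever $\|q'-Q\|_\infty>\delta$, either $q'-Q>\delta/2$ throughout one of them or $q'-Q<-\delta/2$ throughout one of them. In the first case the set $A=\{x\in U,\ y\le Q(x)+\delta/2\}$ satisfies $P'(A)\le\tau G(U)<P(A)$. The second case is symmetric. Applying (c) to these finitely many sets shows that the posterior probability of $\|q'-Q\|_\infty>\delta$ tends to zero.
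\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ex}]
Suppose that (a) holds, so that (c) holds as well.

(i) Choose a continuous curve $Q\notin V$ strictly inside the cell of $f$ that contains level $\tau$. Rescaling $f$ on the two parts of that cell gives $p\in\PP$ with $\tau$th quantile $Q$. By the last step of the preceding proof, elements of $V$ approximate $Q$ uniformly. This is impossible, since $V$ is closed.

(ii) The $L^1$ closure of the carrying set is compact, and hence closed for setwise convergence. By (c) it contains $\PP$. But $\PP$ is not totally bounded. To see this, multiply $f$ on cell $1$ by $1+\frac12\sin(2\pi kU)$, $k=1,2,\dots$, where $U(x,y)$ is the distribution function of $f(\cdot|x)$ conditioned on that cell.

(iii) Choose an interval $U\subset[0,1]$ and adjacent intervals $J_1,J_2,J_3$ of equal length such that the closure of $U\times(J_1\cup J_2\cup J_3)$ lies strictly between $q^f_1$ and $q^f_2$. Let $y_0$ be the midpoint of $J_2$. The function $\mu-y_0$ changes sign at most $N$ times, for a fixed $N$. Split $U$ into intervals $U_0,\dots,U_N$. On one of them $\mu-y_0$ has constant sign. Every $p'$ in the model whose curves are uniformly close to those of $f$ therefore satisfies
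\[
P'(U_i\times J_2)\ge\min\{P'(U_i\times J_1),P'(U_i\times J_3)\}\quad\text{for some }i .
\]
Multiplying $f$ by a small constant on $U\times J_2$ and renormalising cell $1$ gives $p\in\PP$, with the curves of $f$, that satisfies the opposite strict inequality for every $i$. This contradicts (c) and the consistency for the curves at $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:oracle}]
Constants $c,C$ depend on the levels, $A$ and $M$, while $c_0,C_0$ depend only on the levels. The loss is bounded, so events of probability $O(1/n)$ can be ignored.

Condition on the bins in which the $X_i$ fall. By Chernoff's bound we may assume that every bin count $\nu_b$ lies between $cB$ and $CB$. The responses in bin $b$ are independent with a common distribution $F_b$, whose density lies in $[1/A,A]$ on $[-M,M]$. Its quantiles $q^*_{bt}$ lie in $[-M+1,M-1]$. Put
\[
d_b(q)=\max_t|F_b(q_{bt})-\tau_t|,\qquad\Lambda(q)=\sum_b\nu_b\,d_b(q)^2 .
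\]
By (B), $d_b(q)\ge\max_t|q_{bt}-q^*_{bt}|/A$, and $|F_b(q_{bt})-\tau_t|$ is at most $A$ times the mean of $|q_{bt}-q^p_t(X)|$ given that $X$ is in bin $b$. Hence
\begin{equation}\label{eq:norms}
cn\|q-q^*\|^2\le\Lambda(q)\le Cn\|q-q^p\|^2 .
\end{equation}
The {\it label} of an observation is the index of the cell of $q^*$ containing it. Let $\mathcal E_b$ be the event that each label $j$ occurs $\nu_b\Delta_j$ times in bin $b$, up to an error of $(\nu_b\log n)^{1/2}$. By Hoeffding's inequality, $\mathcal E=\bigcap_b\mathcal E_b$ has probability $1-O(1/n)$. Let $Z_b(q)$ be the logarithm of the $b$th factor in \eqref{eq:post}, minus the same expression evaluated at $q^*$, and put $Z=\sum_bZ_b$.

{\it Expansion in one bin.} Fix $q\in\mathcal Q$, drop the index $b$, and work on $\mathcal E_b$. Let $(a_j,N_j)$ refer to $q^*$ and $(a'_j,N'_j)$ to $q$. Put $D=N'-N$ and $\mu=ED$. Then $c_0\nu d\le|\mu|\le C_0\nu d$. Also $a_j\ge c$, $a'_j\ge c/B$ and $|a_j-a'_j|\le Cd$.

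Replacing $a$ by $a'$ at the counts $N$ changes the log-likelihood by
\[
\sum_j\sum_{i=0}^{N_j-1}\log\frac{a_j+i}{a'_j+i}=O(d\log n).
\]
Here a term with $i\ge1$ is $O(d/i)$. The term with $i=0$ is $O(d)$ if $a_j'\ge a_j/2$, and otherwise it is $O(\log n)$ with $d\ge c$.

Next expand $\log\Gamma(a'_j+\cdot)$ about $N_j$. With $\psi=\Gamma'/\Gamma$, and using $\sum_jD_j=0$, we get
\begin{equation}\label{eq:expand}
Z_b=-g\cdot D-W+O(d\log n),\qquad g_j=\psi(a'_j+N_j)-\log(\nu\Delta_j),
\end{equation}
where $W$ is the sum of the Taylor remainders. The bounds $1/z\le\psi'(z)\le1/z+1/z^2$ give
\begin{equation}\label{eq:W}
\frac{|D|^2}{2(\nu+1)}\le W\le\frac{C|D|^2}\nu .
\end{equation}
The lower bound is immediate, and so is the upper bound for a cell with $N'_j\ge N_j/2$. For any other cell $D_j^2\ge c\nu^2$, while the remainder is at most $\int_0^{N_j}z\,\psi'(a'_j+z)\,dz\le N_j+\log(1+N_j/a'_j)\le C\nu$.

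Put $\xi_j=N_j/(\nu\Delta_j)-1$. Then $g=\xi+O(\log n/\nu)$ and $|g|^2\le C\log n/\nu$. Given the labels, $D$ is a sum of $\nu$ independent vectors of length at most $\sqrt2$, each nonzero with probability at most $C_0d$. Its conditional mean is linear in $N$, so it equals $\bar D=\mu+O\{d(\nu\log n)^{1/2}\}$. Consequently
\begin{equation}\label{eq:gD}
g\cdot\bar D=\xi\cdot\mu+O(d\log n).
\end{equation}
Unconditionally, $\xi\cdot\mu$ is a sum of $\nu$ independent centred variables bounded by $C_0d$.

{\it Upper bound.} Use $|D|^2\ge2\mu\cdot D-|\mu|^2$ in \eqref{eq:W}, and put $\theta=g+\mu/(\nu+1)$. By \eqref{eq:expand} and \eqref{eq:gD}, for large $n$,
\[
Z_b\le-c_0\nu d^2-\xi\cdot\mu-\theta\cdot(D-\bar D)+Cd\log n .
\]
Here an error of order $d^2(\nu\log n)^{1/2}$ has been absorbed in the first term. The vector $\theta$ is a function of the labels, with $|\theta|\le C_0$ and $|\theta|^2\le C_0d^2+C\log n/\nu$. A centred variable $U$ with $|U|\le1$ satisfies $Ee^U\le\exp(EU^2)$. For small $\eta$, apply this first to the summands of $\eta\,\theta\cdot(D-\bar D)$ given the labels, and then to those of $\eta\,\xi\cdot\mu$. This gives
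\[
E\{e^{\eta Z_b}1_{\mathcal E_b}\}\le\exp\{-(c_0\eta-C_0\eta^2)\nu d^2+Cd\log n\}.
\]
Fix $\eta\in(0,1)$, depending only on the levels, with $C_0\eta\le c_0/2$. Use $d\log n\le\epsilon\nu d^2+(\log n)^2/(\epsilon\nu)$ with small $\epsilon$, and multiply over the $B$ independent bins. For some $\kappa>0$,
\begin{equation}\label{eq:upper}
E\{e^{\eta Z(q)}1_{\mathcal E}\}\le\exp\{-\kappa\Lambda(q)+C(\log n)^2\}.
\end{equation}

{\it Lower bound.} On $\mathcal E_b$, equations \eqref{eq:expand}--\eqref{eq:gD} give
\[
-Z_b\le\xi\cdot\mu+g\cdot(D-\bar D)+C|D|^2/\nu+Cd\log n .
\]
Summed over the bins, the first term is centred with variance at most $C\Lambda(q)$. The second has mean zero given the labels, which determine $\mathcal E$. Finally $E|D|^2\le C(\nu^2d^2+\nu d)$. Therefore
\begin{equation}\label{eq:lower}
E\{-Z(q)1_{\mathcal E}\}\le C\{\Lambda(q)+(\log n)^2\}.
\end{equation}

{\it Conclusion.} Write $\pi_n(q)=\pi(q|D_n)$, fix $q^\circ$ with $\pi(q^\circ)>0$, and put
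\[
w(q)=\pi(q)^\eta\exp\{\eta Z(q)+\kappa\Lambda(q)\}.
\]
Since $\pi_n(q)\le\pi(q)e^{Z(q)}/\{\pi(q^\circ)e^{Z(q^\circ)}\}$ and $\pi_n^\eta\ge\pi_n$, whenever $\pi(q)>0$ we have
\[
\kappa\Lambda(q)\le\log\frac{w(q)}{\pi_n(q)}+\eta\Big\{\log\frac1{\pi(q^\circ)}-Z(q^\circ)\Big\}.
\]
By Jensen's inequality the posterior mean of the first term is at most $\log\sum_qw(q)$. Multiply by $1_{\mathcal E}$, take expectations, and use Jensen's inequality again with \eqref{eq:upper} and \eqref{eq:lower}. We obtain
\[
E\Big\{1_{\mathcal E}\sum_q\Lambda(q)\pi_n(q)\Big\}
\le C\Big\{\Lambda(q^\circ)+\log\frac1{\pi(q^\circ)}+\log\sum_q\pi(q)^\eta+(\log n)^2\Big\}.
\]
The theorem follows from \eqref{eq:norms} and $\|q-q^p\|\le\|q-q^*\|+\|q^*-q^\circ\|+\|q^\circ-q^p\|$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rate}]
On one block, the rounded values of a polynomial are determined by the position of its coefficients relative to at most $B(2MB+2)$ hyperplanes in $\R^{r+1}$. For large $n$ there are at most $n^{2r+2}$ possibilities. Allowing for the choice of blocks, at most $n^{\{2T(r+1)+1\}K}$ arrays have $K(q)=K$. Hence $\sum_qn^{-\eta\lambda K(q)}\le1$. Constant curves have $K(q)=1$, so the normalising constant of $\pi$ lies in $[n^{-\lambda},1]$. It follows that
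\[
\log\sum_q\pi(q)^\eta\le\lambda\log n,\qquad\log\{1/\pi(q)\}\le\lambda K(q)\log n .
\]

In both classes the true curves can be approximated uniformly within $CK^{-s}$ by Taylor polynomials on $CK$ intervals. In case (i) use equal intervals. In case (ii) use intervals of length at most $1/K$, on whose interiors the derivatives of order $s-1$ have variation at most $C/K$. Evaluating at the bin midpoints and rounding gives an array $q^\circ$ with $K(q^\circ)\le CK$, whose uniform distance from $q^p$ is at most $C(K^{-s}+B^{-\min(s,1)})$. By (B) the true curves are separated by at least $\min_j\Delta_j/A$, so $q^\circ\in\mathcal Q$ for large $K$ and $n$. Theorem \ref{th:oracle} bounds the risk by
\[
C\big\{K^{-2s}+n^{-\min(s,1)}+K\log n/n+(\log n)^2/n\big\}.
\]
Take $K$ of order $(n/\log n)^{1/(2s+1)}$, and note that $\min(s,1)\ge2s/(2s+1)$ for $s\ge1/2$.
\end{proof}

\section*{References}
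\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{4pt}

Barron, A. R. (1998). Information-theoretic characterization of Bayes performance and the choice of priors in parametric and nonparametric problems. In {\em Bayesian Statistics 6}, 27--52. Oxford University Press.

Barron, A. R. and T. M. Cover (1991). Minimum complexity density estimation. {\em IEEE Transactions on Information Theory 37}, 1034--1054.

Bondell, H. D., B. J. Reich, and H. Wang (2010). Noncrossing quantile regression curve estimation. {\em Biometrika 97}, 825--838.

Bornn, L., N. Shephard, and R. Solgi (2016). Nonparametric hierarchical Bayesian quantiles. arXiv:1605.03471.

Doss, H. (1985). Bayesian nonparametric estimation of the median; Part I: Computation of the estimates. {\em Annals of Statistics 13}, 1432--1444.

Dunson, D. B. and J. A. Taylor (2005). Approximate Bayesian inference for quantiles. {\em Journal of Nonparametric Statistics 17}, 385--400.

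Feng, Y., Y. Chen, and X. He (2015). Bayesian quantile regression with approximate likelihood. {\em Bernoulli 21}, 832--850.

Fissler, T. and J. F. Ziegel (2016). Higher order elicitability and Osband's principle. {\em Annals of Statistics 44}, 1680--1707.

Gourieroux, C., A. Monfort, and A. Trognon (1984). Pseudo maximum likelihood methods: theory. {\em Econometrica 52}, 681--700.

Han, D., G. Kobayashi, and S. Sugasawa (2026). Robust Bayesian quantile regression: targeted and calibrated posterior inference. arXiv:2608.25186.

Hjort, N. L. and S. G. Walker (2009). Quantile pyramids for Bayesian nonparametrics. {\em Annals of Statistics 37}, 105--131.

Jeffreys, H. (1961). {\em Theory of Probability} (3rd ed.). Oxford University Press.

Koenker, R. and G. Bassett (1978). Regression quantiles. {\em Econometrica 46}, 33--50.

Koenker, R., P. Ng, and S. Portnoy (1994). Quantile smoothing splines. {\em Biometrika 81}, 673--680.

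Komunjer, I. (2005). Quasi-maximum likelihood estimation for conditional quantiles. {\em Journal of Econometrics 128}, 137--164.

Lavine, M. (1995). On an approximate likelihood for quantiles. {\em Biometrika 82}, 220--222.

Montgomery, R. (2002). {\em A Tour of Subriemannian Geometries, Their Geodesics and Applications}. American Mathematical Society.

Reich, B. J. and L. B. Smith (2013). Bayesian quantile regression for censored data. {\em Biometrics 69}, 651--660.

Rodrigues, T., J.-L. Dortet-Bernadet, and Y. Fan (2016). Pyramid quantile regression. arXiv:1606.05407.

Rodrigues, T., J.-L. Dortet-Bernadet, and Y. Fan (2017). Noncrossing simultaneous Bayesian quantile curve fitting. arXiv:1711.09317.

Schwartz, L. (1965). On Bayes procedures. {\em Zeitschrift f\"ur Wahrscheinlichkeitstheorie und Verwandte Gebiete 4}, 10--26.

Sriram, K., R. V. Ramamoorthi, and P. Ghosh (2013). Posterior consistency of Bayesian quantile regression based on the misspecified asymmetric Laplace density. {\em Bayesian Analysis 8}, 479--504.

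Sriram, K., R. V. Ramamoorthi, and P. Ghosh (2016). On Bayesian quantile regression using a pseudo-joint asymmetric Laplace likelihood. {\em Sankhy\=a A 78}, 87--104.

Stone, C. J. (1982). Optimal global rates of convergence for nonparametric regression. {\em Annals of Statistics 10}, 1040--1053.

Syring, N. and R. Martin (2023). Gibbs posterior concentration rates under sub-exponential type losses. {\em Bernoulli 29}, 1080--1108.

Tokdar, S. T. and J. B. Kadane (2012). Simultaneous linear quantile regression: a semiparametric Bayesian approach. {\em Bayesian Analysis 7}, 51--72.

Yang, Y. and X. He (2012). Bayesian empirical likelihood for quantile regression. {\em Annals of Statistics 40}, 1102--1131.

Yang, Y. and S. T. Tokdar (2017). Joint estimation of quantile planes over arbitrary predictor spaces. {\em Journal of the American Statistical Association 112}, 1107--1120.

Yu, K. and R. A. Moyeed (2001). Bayesian quantile regression. {\em Statistics and Probability Letters 54}, 437--447.

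Zhang, T. (2006). From $\epsilon$-entropy to KL-entropy: analysis of minimum information complexity density estimation. {\em Annals of Statistics 34}, 2180--2210.

\endgroup
\end{document}
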